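\documentclass{article}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bH}{{\bf H}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy
\title{\bf\LARGE Quantum Shift Register with Static Nearest-Neighbour
Couplings: the Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a quantum shift register an excitation at any node of a ring moves to the
next node in a fixed time. Known time-independent Hamiltonians with this
property couple distant nodes. We show that nearest-neighbour couplings suffice
for every number $d$ of nodes if a loss probability $\delta$ is tolerated. With
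bounded couplings the time $O(d/\delta)$ is enough. This order is also necessary
whenever $\delta\le1/4$ is at least a fixed inverse power of $d$. The
construction uses an exact relation between the transfer amplitudes and the
spectrum. The lower bound uses the Weyl commutation relation.\\
{\bf keywords--quantum wire; state transfer; cyclic shift; speed limit}
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

The study of passive quantum wires goes back to two papers. Bose \cite{bose}
proposed to send a qubit through a spin chain with fixed interactions.
Christandl, Datta, Ekert and Landahl \cite{cdel} found that couplings
proportional to $\sqrt{j(d-j)}$ make the transfer between the two ends perfect.

Vlasov \cite{vlasov} compared this chain with a shift register, described by
the cyclic shift
\begin{equation}
\bU|l\rangle=|l+1 \bmod d\rangle ,
\end{equation}
and pointed out a drawback of each model. The chain is local, but the excitation
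goes back and forth between its ends. The shift moves every excitation in one
direction, but its generator with equidistant spectrum couples all pairs of
nodes.

Later work has not removed this drawback. One-way circulation was observed on a
triangle, where all nodes are adjacent \cite{roushan}. The exact schemes for
general $d$, with an auxiliary node \cite{lu} or without one \cite{guo}, use
about $d^2/2$ couplings. The closest result known to us for a nearest-neighbour
ring is due to Cameron {\em et al.} \cite[Theorem~19]{cameron}: if $d$ is prime,
the uniform ring with couplings $\pm i$ transfers a state between any two nodes
with arbitrarily small error. Their proof uses Kronecker's theorem and gives no
bound on the time. On the negative side, the shift has a nonzero index
\cite{gnvw}, and light-cone arguments show that local interactions need a time
at least proportional to $d$ to produce it (see \cite{yin} for rings of qubits).

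Here we build a nearest-neighbour shift register for every $d$ and find the order
of its optimal time, as a function of both the size and the accuracy.

\smallskip

Section \ref{Sec:ring} defines the model and states the result. Section
\ref{Sec:cur} derives exact relations for currents in a ring. Section
\ref{Sec:build} contains the construction. Section \ref{Sec:Weyl} proves the
matching lower bound.

\section{Quantum rings}
\label{Sec:ring}

Let $d\ge4$ and $\hbar=1$, and number the nodes modulo $d$. A {\em ring} is a
time-independent Hamiltonian
\begin{equation}
\bH=\sum_{l}\bigl(a_l|l+1\rangle\langle l|+\bar a_l|l\rangle\langle l+1|
 +b_l|l\rangle\langle l|\bigr),\qquad a_l\in\mathbb C,\quad b_l\in\mathbb R .
\end{equation}
It describes one particle on a circular lattice threaded by a magnetic flux, or
one excitation in a closed spin chain. For $T>0$ put $\bW=e^{-iT\bH}$. The
{\em loss} at time $T$ is the probability of missing the next node, for the worst
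initial node:
\[
\max_l\,\bigl(1-|W_{l+1,l}|^2\bigr).
\]

\begin{theorem}
\label{Th}
{\rm(a)} There is an absolute constant $C$ such that for every $d\ge4$ and every
$T\ge Cd$ some ring with $|a_l|\le2$ satisfies
\begin{equation}
\bigl\|(\bW-\bU)|l\rangle\bigr\|^2\le \frac{Cd}{T}\qquad\text{for all } l .
\label{upper}
\end{equation}
If $T\ge Cd^2$, this ring also satisfies $\bW^d={\bf 1}$ exactly.

{\rm(b)} For every integer $\nu\ge1$ there is $c_\nu>0$ with the following
property. Let $d^{-\nu}\le\delta\le1/4$. If a ring with $|a_l|\le1$ and arbitrary
$b_l$ has loss at most $\delta$ at time $T$, then $T\ge c_\nu\, d/\delta$.
\end{theorem}

The left side of Eq.~(\ref{upper}) is at least $1-|W_{l+1,l}|^2$. Hence {\em the
least time of a shift with loss $\delta$ is of order $d/\delta$} in the whole
range of part (b).

With time-dependent couplings, $d-1$ successive swaps give zero loss in time
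$O(d)$. The factor $1/\delta$ is therefore the price of time independence. It
cannot be obtained from a light-cone bound that also covers driven systems.

Equation (\ref{upper}) controls phases as well as probabilities. The mean squared
error on a uniformly random superposition is at most $Cd/T$, and
$\|\bW-\bU\|^2\le Cd^2/T$. Telescoping gives
$\|(\bW^n-\bU^n)|l\rangle\|\le n\sqrt{Cd/T}$. For $T=Cd^3/\eps^2$ with
$\eps\le1$ we also have $\bW^d={\bf 1}$, so the excitation circulates forever,
with error at most $\eps$ after any number of steps.

Some inhomogeneity is needed. If $d$ is even and all $b_l$ are equal, we may take
$b_l=0$. Conjugation by $\operatorname{diag}((-1)^l)$ then turns $\bW$ into
$\bW^\dagger$. Thus $|W_{l+1,l}|=|W_{l,l+1}|$, and the loss is at least $1/2$ at
all times. For the uniform ring with $d=4$ this absence of chirality is noted in
\cite{lu}.

\section{Currents and the spectrum}
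\label{Sec:cur}

For a matrix $\bY$ define its {\em current} through the bond $(l,l+1)$ by
\[
\Gamma_l(\bY)=\bar a_lY_{l+1,l}-a_lY_{l,l+1}.
\]
Direct calculation gives the continuity equation
\begin{equation}
\Gamma_l(\bY)-\Gamma_{l-1}(\bY)=[\bH,\bY]_{ll}.
\label{cont}
\end{equation}
If $\bY$ commutes with $\bH$, the current does not depend on $l$ and we write
$\Gamma(\bY)$.

The element $(\bH^n)_{l+1,l}$ is a sum over walks from $l$ to $l+1$. A walk with
total displacement $1$ contributes a real multiple of $a_l$. The shortest other
walk goes backwards around the ring in $d-1$ steps. Therefore
\begin{equation}
\Gamma(\bH^n)=0\quad(0\le n\le d-2),\qquad
\Gamma(\bH^{d-1})=-2i\im\prod_l a_l .
\label{walks}
\end{equation}

In the rest of this section we fix the flux by taking
\begin{equation}
a_l=|a_l|\,e^{-i\pi/2d}\ne0,\qquad \prod_l a_l=-iA,\quad A>0 .
\label{flux}
\end{equation}
We consider rings with a simple spectrum $E_1>\dots>E_d$, where
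$E_j=2\cos\tau_j$ and $0<\tau_j<\pi$. Let $\psi_j$ be the normalized
eigenvectors, and let
\[
\Delta(E)=A^{-1}\prod_j(E-E_j).
\]

\paragraph{Transfer amplitudes.}
By Lagrange interpolation,
\begin{equation}
\sum_j\frac{E_j^{\,n}}{\Delta'(E_j)}=0\quad(0\le n\le d-2),\qquad
\sum_j\frac{E_j^{\,d-1}}{\Delta'(E_j)}=A .
\label{lagr}
\end{equation}
Compare this with Eq.~(\ref{walks}). Since the Vandermonde matrix is invertible,
\[
\im\bigl(\bar a_l\,\psi_j(l+1)\bar\psi_j(l)\bigr)=\frac1{\Delta'(E_j)}
=\frac{(-1)^{j-1}}{|\Delta'(E_j)|}.
\]
So consecutive eigenstates move in opposite directions. We introduce the unitary
operator and the number
\begin{equation}
\bW_0=\sum_j e^{i(-1)^j\tau_j}|\psi_j\rangle\langle\psi_j|,\qquad
Q=\sum_j\frac{2\sin\tau_j}{|\Delta'(E_j)|}.
\label{Q}
\end{equation}
The Hermitian part of $\bW_0$ is $\bH/2$. It follows that
$2\re\bigl(\bar a_l(\bW_0)_{l+1,l}\bigr)=|a_l|^2+Q$, and so
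\begin{equation}
\bigl\|(e^{i\pi/2d}\bW_0-\bU)|l\rangle\bigr\|^2
=2-|a_l|-\frac{Q}{|a_l|}\le2-2\sqrt Q .
\label{key}
\end{equation}
{\em The last bound holds at every node and depends only on the polynomial
$\Delta$.} We shall not need to estimate individual couplings.

\paragraph{The inverse problem.}
The possible polynomials $\Delta$ are known from the theory of periodic Jacobi
matrices \cite{moerbeke,ferguson}. We recall the argument in the form needed
here.

Delete node $l$. After a change of phases of the basis states, the remaining
chain has positive couplings, with product $A'$, and one of the two removed bonds
carries the whole phase $-i$. Let $\mu_1>\dots>\mu_{d-1}$ be the eigenvalues of
the chain and $R(E)=\prod_k(E-\mu_k)$. Let $u_k,v_k$ be the first and last
components of its real normalized eigenvectors. The corner element of its
resolvent is $A'/R(E)$, so $u_kv_k=A'/R'(\mu_k)$. Cramer's rule and the Schur
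complement formula give
\begin{equation}
\frac1{\langle l|(E-\bH)^{-1}|l\rangle}=\frac{A\Delta(E)}{R(E)}
=E-b_l-\sum_k\frac{|a_l|^2u_k^2+|a_{l-1}|^2v_k^2}{E-\mu_k}.
\label{schur}
\end{equation}
The $k$th numerator is at least $2|a_la_{l-1}u_kv_k|=2A/|R'(\mu_k)|$. Comparing
residues and using interlacing, we find that for every deleted node
\begin{equation}
\mu_k\in G_k:=\{E\in[E_{k+1},E_k]:\ |\Delta(E)|\ge2\}.
\label{gap}
\end{equation}

Conversely, {\em a real polynomial $\Delta$ of degree $d$ with leading
coefficient $1/A>0$ equals $A^{-1}\det(E-\bH)$ for some ring of the form
(\ref{flux}), provided that $(-1)^k\Delta(\mu_k)\ge2$ at some points
$\mu_1>\dots>\mu_{d-1}$.}

To see this, choose $x_k>0$ with $x_k+1/x_k=|\Delta(\mu_k)|$. Define $|a_0|$ and
a positive unit vector $(u_k)$ by $|a_0|^2u_k^2=Ax_k/|R'(\mu_k)|$. The Lanczos
procedure gives a chain with eigenvalues $\mu_k$ and first components $u_k$. Put
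$|a_{-1}|=A/(|a_0|A')$. Then $|a_{-1}|^2v_k^2=A/(x_k|R'(\mu_k)|)$, so the last
two expressions in Eq.~(\ref{schur}), with $l=0$, have the same residues. A
choice of $b_0$ makes them equal.

\section{Constructing one-way transfer}
\label{Sec:build}

To prove Theorem~\ref{Th}(a) we need $Q$ close to $1$ and $\bW$ close to $\bW_0$.
The uniform ring has $\Delta(2\cos\theta)=2\cos d\theta$ and $Q=1$. Its angles
$\tau_j$ are
\[
\theta_j=\pi(j-\tfrac12)/d,\qquad j=1,\dots,d .
\]
We shall move its energies slightly, so that
$e^{-iTE_j}=e^{i(-1)^j\theta_j}$ for most $j$.

Rounding a spectrum to a lattice and solving the inverse problem is a known
method for open chains \cite{ks,kay}. There the lattice is taken finer than the
smallest level spacing, which is of order $d^{-2}$. Our lattice may be much
coarser than that. In addition, on a ring we must preserve the inequalities
$|\Delta|\ge2$ at the extrema, and the uniform ring satisfies them with equality.
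So we first create a margin and then round.

Let $M$ be a large absolute constant, to be fixed below. Put $\eta=d/T$ and
assume $M^2\eta\le1/2$. For $0\le\theta\le\pi$ define
\begin{equation}
\sigma=\max(M^2\eta,1/d),\qquad s(\theta)=\max(\sin\theta,\sigma),\qquad
\lambda(\theta)=\frac{\eta}{s(\theta)}\le\frac1{M^2}.
\end{equation}
Since $\sigma\ge1/d$, the functions $s$ and $\lambda$ change by a bounded factor
on any interval of length $\pi/d$. Until $M$ is fixed, all implied constants are
independent of $M$, $d$ and $T$. The letter $c$ denotes positive constants.

\paragraph{The margin.}
Let $N$ be the largest power of two not exceeding $1/(2\sigma)$, so that
$1/(4\sigma)<N\le d/2$. Put
\[
F(\theta)=M\eta\sum_{m=1,2,4,\dots,N}\varphi_m(\theta),\qquad
\varphi_m(\theta)=1+2\sum_{r=1}^{m-1}\Bigl(1-\frac rm\Bigr)e^{2ir\theta}.
\]
The real part of $\varphi_m$ is the Fej\'er kernel
$\sin^2m\theta/(m\sin^2\theta)$. It lies between $0$ and
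$\min(m,1/(m\sin^2\theta))$, and it is at least $4m/\pi^2$ when
$m\sin\theta\le1$. The largest such $m$ in the sum is at least $1/(4s)$.

Summation by parts gives $|\varphi_m|\le\min(m,3/s)\le\sqrt{3m/s}$, whence
$|F|^2=O(M^2\eta^2/(\sigma s))=O(\lambda)$. The degree of $F$ is less than $d$,
so Bernstein's inequality gives $|F'|\le d\max|F|$. Altogether,
\begin{equation}
\frac{M\lambda}{\pi^2}\le\re F\le4M\lambda,\qquad
|F|=O(\sqrt\lambda),\qquad |F'|=O(d/M).
\label{F}
\end{equation}
For $\alpha=\arg(1+F)$ this implies
\begin{equation}
|1+F|=1+O(M\lambda),\qquad \alpha=O(\sqrt\lambda),\qquad \alpha'=O(d/M).
\label{alpha}
\end{equation}

For $n=d-1$ and $n=d$ define polynomials of the Bernstein--Szeg\H o type
\cite{szego} by
\begin{equation}
D_n(2\cos\theta)=2\re\bigl(e^{in\theta}(1+\bar F)\bigr)
=2|1+F|\cos(n\theta-\alpha).
\label{D}
\end{equation}
The degree of $D_n$ is $n$. Both polynomials have the same leading coefficient,
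the constant Fourier coefficient of $1+F$, which we call $1/A$. For large $M$ the
derivative of $d\theta-\alpha$ lies in $[d/2,2d]$. So the roots of $D_d$ are
$\xi_j=2\cos t_j$, where
\[
d\,t_j-\alpha(t_j)=d\,\theta_j,\qquad
d\,|t_j-\theta_j|=O\bigl(\sqrt{\lambda(\theta_j)}\bigr).
\]

\paragraph{Rounding.}
Let $J=\{j:\sin\theta_j\ge\sigma\}$. This is an interval of indices, and it
contains all of them if $\sigma=1/d$. We set $E_j=\xi_j+e_j$, with $e_j=0$ for
$j\notin J$. For $j\in J$, in increasing order, choose $e_j$ so that
\begin{equation}
e^{-iTE_j}=e^{i(-1)^j\theta_j},\qquad \Bigl|\sum_{k\le j}e_k\Bigr|\le\frac\pi T .
\label{round}
\end{equation}
This is possible because the first condition defines a progression with step
$2\pi/T$. The rule is that of first-order sigma-delta quantization \cite{dd}. It
ensures that the sum of $e_j$ over any interval of indices has modulus at most
$2\pi\eta/d$.

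In particular $|e_j|\le2\pi\eta/d$, so $E_j=2\cos\tau_j$ with
\begin{equation}
d\,|\tau_j-t_j|=O(\lambda(\theta_j)).
\label{tau}
\end{equation}
For large $M$ both $t_j$ and $\tau_j$ are within $\pi/(8d)$ of $\theta_j$. We
take $\Delta(E)=A^{-1}\prod_j(E-E_j)$.

Let us compare $\Delta$ with $D_d$ at a point $E=2\cos\theta$ such that
$|d\theta-\pi k|\le\pi/4$ for an integer $0\le k\le d$. For $j\in J$ we have
$\sin t_j\ge\sigma/2$, and therefore
\[
|E-\xi_j|\ge\frac2\pi(\sin\theta+\sin t_j)|\theta-t_j|
\ge\frac{c\,s(\theta)}{d}\,\bigl|k-j+\tfrac12\bigr| .
\]
Thus each ratio $e_j/(E-\xi_j)$ is $O(\lambda(\theta))$, and the sum of their
squares is $O(\lambda(\theta)^2)$. On each of the ranges $j\le k$ and $j>k$ in
$J$, the sequence $1/(E-\xi_j)$ is monotone and of one sign. Summation by parts
then shows that the sum of the ratios is $O(\lambda(\theta))$ as well. Hence
\begin{equation}
\Bigl|\ln\frac{\Delta(E)}{D_d(E)}\Bigr|
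=\Bigl|\sum_{j\in J}\ln\Bigl(1-\frac{e_j}{E-\xi_j}\Bigr)\Bigr|
\le C_0\lambda(\theta),
\label{compare}
\end{equation}
where $C_0$ does not depend on $M$.

At the points $y_k=2\cos(\pi k/d)$ we have $(-1)^kD_d(y_k)=2(1+\re F)$. If
$M\ge2\pi^2C_0$, Eqs.~(\ref{F}) and (\ref{compare}) give
\begin{equation}
(-1)^k\Delta(y_k)\ge2\Bigl(1+\frac{M\lambda}{\pi^2}\Bigr)e^{-C_0\lambda}\ge2,
\qquad k=0,\dots,d .
\label{admiss}
\end{equation}
By Section \ref{Sec:cur}, $\Delta$ belongs to a ring $\bH$ of the form
(\ref{flux}). Its couplings satisfy $|a_l|\le\|\bH\|\le2$. For large $M$ we also
have
\begin{equation}
|\Delta(2\cos\theta)|=\sqrt2+O(1/M)<2\qquad\text{when }|d\theta-\pi k|=\pi/4 .
\label{quarter}
\end{equation}
We now fix $M$ so that all these requirements hold, and absorb it in the implied
constants.

\paragraph{The value of $Q$.}
By Eq.~(\ref{tau}), $\cos(d\tau_j-\alpha(\tau_j))=O(\lambda(\theta_j))$. Then
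Eqs.~(\ref{alpha}) and (\ref{D}) give
\[
|D_{d-1}(E_j)|\le2\sin\tau_j+O(\eta/\sin\theta_j).
\]
The function $|\Delta(E)/(E-E_j)|$ is log-concave on $[y_j,y_{j-1}]$, so its
minimum there is at an endpoint. By Eq.~(\ref{admiss}),
\[
\frac1{|\Delta'(E_j)|}\le\frac{y_{j-1}-y_j}2\le\frac{\pi\sin\theta_j}{d}.
\]
Applying Eq.~(\ref{lagr}) to the polynomial $D_{d-1}$, we obtain
\begin{equation}
1=\sum_j\frac{D_{d-1}(E_j)}{\Delta'(E_j)}\le Q+O(\eta).
\label{Qest}
\end{equation}
So the right side of Eq.~(\ref{key}) is $O(\eta)$.

\paragraph{The band edges.}
It remains to compare $\bW$ with $\bW_0$. By Eqs.~(\ref{Q}) and (\ref{round}),
\begin{equation}
\bigl\|(\bW-\bW_0)|l\rangle\bigr\|^2\le\max_j|\tau_j-\theta_j|^2
+4\sum_{j\notin J}|\psi_j(l)|^2 .
\label{WW0}
\end{equation}
The first term is $O(\max\lambda/d^2)=O(\eta/d)$. The second is absent unless
$\sigma=M^2\eta$. In that case the unrounded levels form a fraction $O(\eta)$ of
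the spectrum, but we must check that they do not concentrate on one node.

By log-concavity, the set $G_k$ of Eq.~(\ref{gap}) is an interval. It contains
$y_k$, the eigenvalue $\mu_k$ of the chain with node $l$ deleted, and a root
$\mu'_k$ of $\Delta'$. By Eq.~(\ref{quarter}), its points satisfy
$|d\theta-\pi k|<\pi/4$. At these points Eqs.~(\ref{D}) and (\ref{compare}) give
\[
1\le(1+O(\lambda))\cos(d\theta-\pi k-\alpha),
\]
and so $|d\theta-\pi k|=O(\sqrt\lambda)$. With $s_k=s(\pi k/d)$, the length of
$G_k$ is therefore $O(\sqrt{\eta s_k}/d)$.

Let $z=\pm(2+\sigma^2)$, so that $|z-2\cos\theta|\ge s(\theta)^2$. From
Eq.~(\ref{schur}) and the formula $A\Delta'(z)=d\prod_k(z-\mu_k')$ we get
\[
\sum_j\frac{|\psi_j(l)|^2}{|z-E_j|}
=\Bigl(\frac1d\sum_j\frac1{|z-E_j|}\Bigr)\prod_k\frac{z-\mu_k}{z-\mu'_k}.
\]
The first factor is at most $d^{-1}\sum_js(\tau_j)^{-2}=O(1/\sigma)$. The
logarithm of the product is
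\[
O\Bigl(\frac{\sqrt\eta}{d}\sum_ks_k^{-3/2}\Bigr)=O\bigl(\sqrt{\eta/\sigma}\bigr)=O(1).
\]
Every $E_j$ with $j\notin J$ lies within $O(\sigma^2)$ of one of the two points
$z$. Hence $\sum_{j\notin J}|\psi_j(l)|^2=O(\sigma)=O(\eta)$.

Together, Eqs.~(\ref{key}), (\ref{Qest}) and (\ref{WW0}) now give
$\|(e^{i\pi/2d}\bW-\bU)|l\rangle\|^2=O(\eta)$ for every $l$. Subtracting
$\pi/(2dT)$ from all $b_l$ absorbs the phase and proves Eq.~(\ref{upper}).

If $T\ge M^2d^2$, then $\sigma=1/d$ and all levels are rounded. The eigenvalues of
the final evolution operator are $\exp(i\pi/2d+i(-1)^j\theta_j)$, which are $d$th
roots of unity. This completes the proof of Theorem~\ref{Th}(a).

\section{Weyl commutation relation and the minimal time}
\label{Sec:Weyl}

We turn to Theorem~\ref{Th}(b). Put $q=2\pi/d$. The partner of the shift in the
Weyl pair \cite{weyl} is the clock operator
\begin{equation}
\bV|l\rangle=e^{iql}|l\rangle,\qquad \bV^{-1}\bU\bV=e^{-iq}\bU .
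\label{weyl}
\end{equation}
It changes momentum by one unit. If $\bW$ is close to $\bU$, the resulting change
of energy, multiplied by $T$, must be close to $q$ modulo $2\pi$. We shall show
that this change of energy follows a cosine law with accuracy $O(\delta/d)$. The
two facts are incompatible when $T\delta/d$ is small.

Consider any ring as in part (b), with any flux, and put $\eps=\sqrt\delta$.

\paragraph{The ring is nearly uniform.}
Choose the phases of the basis states so that all $W_{l+1,l}$ have the same
argument $\beta$. Then $\|(\bW-e^{i\beta}\bU)|l\rangle\|^2\le2\delta$, and all
other elements of $\bW$ have modulus at most $\eps\le1/2$. The current
$\gamma=\Gamma(\bW)$ satisfies, for every $l$,
\[
\tfrac{\sqrt3-1}2\,|a_l|\le|\gamma|\le\tfrac32|a_l|,\qquad
\gamma=\bar a_le^{i\beta}+O(\eps|a_l|).
\]
It is not zero, since $\bW$ is not diagonal. Next, $\bH\bW=\bW\bH$, and
\begin{align*}
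(\bH\bW)_{l+1,l}&=b_{l+1}W_{l+1,l}+a_lW_{ll}+\bar a_{l+1}W_{l+2,l},\\
(\bW\bH)_{l,l+1}&=b_{l+1}W_{l,l+1}+\bar a_lW_{ll}+a_{l+1}W_{l,l+2}.
\end{align*}
As $d\ge4$, this gives $\Gamma(\bH\bW)=b_{l+1}\gamma+O(\eps|\gamma|^2)$ for every
$l$. So both $a_l$ and $b_l$ differ from their mean values $a$ and $b$ by
$O(\eps|\gamma|)$. We subtract $b$ from $\bH$, which changes only the overall
phase of $\bW$. Then $\|\bH\|=O(|\gamma|)$.

By Eq.~(\ref{walks}), the Taylor polynomial of $e^{-iT\bH}$ of degree $d-2$
carries no current. Estimating the remainder, we get
$|\gamma|\le O(|\gamma|)\,(T\|\bH\|)^{d-1}/(d-1)!$. This is the light-cone bound
\begin{equation}
T|\gamma|\ge cd .
\label{cone}
\end{equation}
It proves part (b) for $\delta$ above any fixed threshold. From now on we assume
that $\delta$ is small in terms of $\nu$. Then $d\ge\delta^{-1/\nu}$ is large,
and $|a|$ is comparable with $|\gamma|$.

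Replace $(\bH,T)$ by $(\bH/|a|,T|a|)$. This does not increase $T$. Now $|a|=1$,
$T\ge cd$, and {\em the sequences $a_l-a$ and $b_l$ are $O(\eps)$ and have zero
mean}.

\paragraph{Regular eigenstates.}
Put
\[
\bS=a\bU,\qquad \bW'=ae^{-i\beta}\bW,\qquad \bZ=\sum_la_l|l+1\rangle\langle l| .
\]
Then $\|\bZ-\bS\|=O(\eps)$, and $\|\bW'-\bS\|_F^2\le2d\delta$ in the Frobenius
norm. Let $\psi_j$ be an orthonormal eigenbasis of $\bH$ with energies $E_j$, and
write $\bW'\psi_j=w_j\psi_j$. The numbers $r_j=\|(\bS-w_j)\psi_j\|$ satisfy
$\sum_jr_j^2\le2d\delta$.

Define the momentum $p_j\in(-\pi,\pi]$ as a minimizer of
$\|(\bS-e^{-ip})\psi_j\|$. Then
\[
\|(\bS-e^{-ip_j})\psi_j\|\le r_j,\qquad |w_j-e^{-ip_j}|\le2r_j,\qquad
\bigl|\langle\psi_j|\bS|\psi_j\rangle-e^{-ip_j}\bigr|\le r_j^2/2 .
\]
Call $j$ {\em regular} if $r_j\le\rho$ and $1/4\le p_j\le5/4$, where
$\rho\le1/20$ is a small absolute constant.

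The sequence $\bar a_l\psi_j(l+1)$ differs from $e^{ip_j}\psi_j(l)$ by
$O(\eps+r_j)$ in the $\ell^2$ norm. So the currents
$g_l=\Gamma_l(|\psi_k\rangle\langle\psi_j|)$ satisfy
\begin{equation}
\sum_l\bigl|g_l-(e^{ip_k}-e^{-ip_j})\psi_k(l)\bar\psi_j(l)\bigr|
=O(\eps+r_j+r_k).
\label{wron}
\end{equation}
By Eq.~(\ref{cont}), any two of the $g_l$ differ by at most $|E_k-E_j|$.

For regular $j=k$ the current is constant, and Eq.~(\ref{wron}) shows that the
state is spread evenly:
\begin{equation}
\sum_l\bigl||\psi_j(l)|^2-1/d\bigr|=O(\eps+r_j).
\label{flat}
\end{equation}
For regular $j\ne k$, orthogonality gives $|\sum_lg_l|=O(\eps+\rho)$. On the
other hand, Eq.~(\ref{flat}) gives
$\sum_l|\psi_k(l)\psi_j(l)|\ge1-O(\eps+\rho)$, so
$\sum_l|g_l|\ge2\sin\frac14-O(\eps+\rho)$. Since
$\sum_l|g_l|\le|\sum_lg_l|+d\,|E_k-E_j|$, we can fix $\rho$ so that
\begin{equation}
|E_k-E_j|\ge\frac1{4d}\qquad\text{for regular } j\ne k .
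\label{sep}
\end{equation}

Equation (\ref{flat}) also removes the first-order effect of the inhomogeneity.
Because $a_l-a$ has zero mean, for regular $j$ we have
\[
\langle\psi_j|\bZ-\bS|\psi_j\rangle
=\bar ae^{-ip_j}\sum_l(a_l-a)\bigl(|\psi_j(l)|^2-1/d\bigr)+O(\eps r_j)
=O(\delta+r_j^2).
\]
The same bound holds for $\sum_lb_l|\psi_j(l)|^2$. Therefore
\begin{equation}
\langle\psi_j|\bZ|\psi_j\rangle=e^{-ip_j}+O(\delta+r_j^2),\qquad
E_j=2\cos p_j+O(\delta+r_j^2).
\label{second}
\end{equation}

\paragraph{Action of the clock operator.}
From here on the constants may depend on $\nu$. For $1\le m\le\nu+1$ consider
the quantities
\begin{equation}
r_j^2,\qquad \bigl\|(\bW'-e^{-imq}w_j)\bV^m\psi_j\bigr\|^2,\qquad
\sum_{k:\,r_k>\rho}|\langle\psi_k|\bV^m|\psi_j\rangle|^2 .
\label{three}
\end{equation}
Their sums over $j$ are at most $2d\delta$, $8d\delta$ and $2d\delta/\rho^2$. For
the second sum we used $\bS\bV^m=e^{-imq}\bV^m\bS$, which follows from
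Eq.~(\ref{weyl}). By Markov's inequality there is $K=K(\nu)$ such that all these
quantities are at most $K\delta$, except for at most $d/100$ indices $j$. Call
$j$ {\em good} if it is not exceptional and $1/2\le p_j\le1$. Good indices are
regular.

There are at least $d/40$ good indices. Indeed, the eigenvalues of $\bS$ are
equally spaced on the unit circle, so at least $d/25$ of them have the form
$e^{-ip}$ with $0.6\le p\le0.9$. By the Hoffman--Wielandt theorem \cite{hw}, the
eigenvalues of two normal matrices can be paired so that the sum of squared
differences is at most the squared Frobenius distance of the matrices. So all but
$O(d\delta)$ of these eigenvalues are paired with some $w_j$ at distance less
than $0.01$. Each such $j$ is good unless it is exceptional.

Fix a good $j$ and consider the state $\phi=\bV^m\psi_j$. We have
\[
\bV^{-m}\bH\bV^m=\bH+(e^{-imq}-1)\bZ+(e^{imq}-1)\bZ^\dagger .
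\]
By Eq.~(\ref{second}), the mean energy of $\phi$ is
\begin{equation}
\bar E=E_j+2\cos(p_j+mq)-2\cos p_j+O(\delta/d).
\label{mean}
\end{equation}
Its energy variance is $O(\delta/d^2)$, because $\bZ\psi_j$ and
$\bZ^\dagger\psi_j$ are within $O(\eps)$ of multiples of $\psi_j$.

Expand $\phi$ in the basis $\psi_k$. Each of the following three groups of
indices has total weight $O(\delta)$.
\begin{itemize}
\item Those with $r_k>\rho$, by the third bound in Eq.~(\ref{three}).
\item Those with $r_k\le\rho$ that are not regular. They have
$|w_k-e^{-imq}w_j|\ge1/10$, so the second bound in Eq.~(\ref{three}) applies.
\item Those with $|E_k-\bar E|\ge1/(8d)$, by Chebyshev's inequality.
\end{itemize}
By Eq.~(\ref{sep}), at most one index $k$ is outside these groups. So there is
exactly one, and it has weight $1-O(\delta)$.

The mean deviation of the energy from $\bar E$ is zero. By the Cauchy--Schwarz
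inequality, the other indices contribute at most
$O(\sqrt\delta)\cdot O(\sqrt\delta/d)$ to it. Hence $E_k=\bar E+O(\delta/d)$. The
second bound in Eq.~(\ref{three}) also gives
$e^{-iT(E_k-E_j)}=w_k/w_j=e^{-imq}+O(\eps)$. With Eq.~(\ref{mean}) we conclude
that
\begin{equation}
2T\bigl[\cos(p_j+mq)-\cos p_j\bigr]-mq\in2\pi\mathbb Z+O(\kappa),\qquad
\kappa=\eps+\frac{T\delta}{d},
\label{res}
\end{equation}
for all good $j$ and $0\le m\le\nu+1$.

\paragraph{Counting the good states.}
It suffices to prove that $\kappa$ is at least a positive constant depending only
on $\nu$, since $\eps$ may be assumed less than half of that constant. So we may
suppose that $\kappa\le1$ and that the errors $O(\kappa)$ below are at most $1$.
In particular $T\le d/\delta\le d^{\nu+1}$.

Let $n$ be the least positive integer for which
\[
\Lambda=2T\bigl(2\sin(\pi/d)\bigr)^n
\]
does not exceed $d/100$. As $d$ is large, $n\le\nu+1$. We have $\Lambda\ge c$: for
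$n=1$ this follows from $T\ge cd$, and for $n>1$ from the minimality of $n$. Also
$\Lambda\delta\le4\pi T\delta/d=O(\kappa)$.

The $n$th finite difference of Eq.~(\ref{res}) in $m$ is
\[
\Lambda\cos\Bigl(p_j+\frac{nq}2+\frac{n\pi}2\Bigr)\in q_0+2\pi\mathbb Z+O(\kappa),
\]
where $q_0=q$ for $n=1$ and $q_0=0$ otherwise. As a function of $p_j\in[1/2,1]$,
the left side is monotone, with slope between $\Lambda/3$ and $\Lambda$ in
modulus. So the good momenta lie in at most $\Lambda+2$ intervals of length
$O(\kappa/\Lambda)$. By Eq.~(\ref{second}), the good energies lie in as many
intervals of length $O(\kappa/\Lambda+\delta)=O(\kappa/\Lambda)$. Using
Eq.~(\ref{sep}) to count them, we obtain
\[
\frac d{40}\le(\Lambda+2)\bigl(1+O(d\kappa/\Lambda)\bigr)
\le\frac d{100}+2+O(d\kappa).
\]
This gives the required lower bound on $\kappa$ and proves Theorem~\ref{Th}(b).

\section{Conclusion}

Locality of the couplings and one-way transfer from every node can be combined in
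a single static device of any size, with arbitrarily small loss. The device is a
nearly uniform ring threaded by a quarter of a flux quantum. Its parameters come
from an explicit polynomial, one pass of rounding and the Lanczos procedure. The
time of one step is of order $d/\delta$, and this order is optimal.

Some questions remain. We have not optimized the constants, and the lower bound
is proved only for losses that are at least an inverse power of $d$. If the error
$\eps$ is measured on the worst superposition, rather than on the worst node or
on average, the theorem places the optimal time only between the orders
$d/\eps^2$ and $d^2/\eps^2$. Finally, the results concern a single excitation. We
do not claim a shift of arbitrary states of $d$ qubits.

\begin{thebibliography}{99}

\bibitem{bose} S. Bose, ``Quantum communication through an unmodulated spin
chain,'' {\em Phys. Rev. Lett.} {\bf 91}, 207901 (2003).

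\bibitem{cdel} M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, ``Perfect
state transfer in quantum spin networks,'' {\em Phys. Rev. Lett.} {\bf 92},
187902 (2004).

\bibitem{vlasov} A. Yu. Vlasov, ``Information nano-technologies: transition from
classical to quantum,'' arXiv:0912.0829 (2009).

\bibitem{roushan} P. Roushan {\em et al.}, ``Chiral ground-state currents of
interacting photons in a synthetic magnetic field,'' {\em Nature Phys.} {\bf 13},
146--151 (2017).

\bibitem{lu} X.-L. Lu, F.-H. Wang, J.-J. Zou, and Z.-L. Xiang, ``Chiral
excitation flows of a multinode network based on synthetic gauge fields,''
{\em Phys. Rev. Applied} {\bf 23}, 054080 (2025); arXiv:2312.02009.

\bibitem{guo} C. Guo, H. Wu, Z. Zhou, A.-X. Chen, and X. Luo, ``Chiral quantum
transport with perfect circulation: from Floquet engineering to anyonic
dynamics,'' arXiv:2605.02166 (2026).

\bibitem{cameron} S. Cameron, S. Fehrenbach, L. Granger, O. Hennigh, S. Shrestha,
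and C. Tamon, ``Universal state transfer on graphs,'' {\em Linear Algebra Appl.}
{\bf 455}, 115--142 (2014); arXiv:1310.3885.

\bibitem{gnvw} D. Gross, V. Nesme, H. Vogts, and R. F. Werner, ``Index theory of
one dimensional quantum walks and cellular automata,'' {\em Commun. Math. Phys.}
{\bf 310}, 419--454 (2012); arXiv:0910.3675.

\bibitem{yin} C. Yin, A. Lucas, and D. T. Stephen, ``Frobenius light cone and the
shift unitary,'' arXiv:2402.07990 (2024).

\bibitem{moerbeke} P. van Moerbeke, ``The spectrum of Jacobi matrices,''
{\em Invent. Math.} {\bf 37}, 45--81 (1976).

\bibitem{ferguson} W. E. Ferguson, Jr., ``The construction of Jacobi and periodic
Jacobi matrices with prescribed spectra,'' {\em Math. Comp.} {\bf 35}, 1203--1220
(1980).

\bibitem{ks} P. Karbach and J. Stolze, ``Spin chains as perfect quantum state
mirrors,'' {\em Phys. Rev. A} {\bf 72}, 030301 (2005); arXiv:quant-ph/0501007.

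\bibitem{kay} A. Kay, ``Perfect, efficient, state transfer and its application as
a constructive tool,'' {\em Int. J. Quantum Inf.} {\bf 8}, 641--676 (2010);
arXiv:0903.4274.

\bibitem{szego} G. Szeg\H o, {\em Orthogonal Polynomials}, 4th ed. (AMS,
Providence, 1975), Sec.~2.6.

\bibitem{dd} I. Daubechies and R. DeVore, ``Approximating a bandlimited function
using very coarsely quantized data: a family of stable sigma-delta modulators of
arbitrary order,'' {\em Ann. of Math.} {\bf 158}, 679--710 (2003).

\bibitem{weyl} H. Weyl, {\em The Theory of Groups and Quantum Mechanics} (Dover,
New York, 1950).

\bibitem{hw} A. J. Hoffman and H. W. Wielandt, ``The variation of the spectrum of
a normal matrix,'' {\em Duke Math. J.} {\bf 20}, 37--39 (1953).

\end{thebibliography}

\end{document}
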